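\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Real}{\operatorname{Real}}

\begin{document}

\title[Critical orbit graphs of polynomials]{Critical orbit graphs for families of polynomials in normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge 2$ be an integer, and let $\Gamma$ be an abstract graph which prescribes the critical orbits, the local degrees and the symmetries of a polynomial of degree $d$. Assume that $\Gamma$ has $r\ge 1$ infinite components up to symmetry. We prove that $\Gamma$ is the graph of a complex polynomial unless it belongs to an explicit list of graphs whose ramification forces additional symmetries. Moreover, the closure of the set of polynomials with graph $\Gamma$ is then an algebraic variety of pure dimension $r$ in which the postcritically finite polynomials are Zariski dense. For $r=1$ this answers questions of Favre and Gauthier on the classification of special curves.
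\end{abstract}

\maketitle

\section{Introduction}

The dynamical Andr\'e--Oort conjecture of Baker and DeMarco \cite{BD} predicts that a family of polynomials with a Zariski dense set of postcritically finite members, called a \emph{special} family, is cut out by relations between critical orbits. For curves this was proven by Favre and Gauthier \cite{FG}; see \cite{JX} for curves of rational maps. In order to classify the special curves, Favre and Gauthier recorded the critical relations and the symmetries of a polynomial in a graph, and asked which graphs occur. In this paper we answer this question, for special families of every positive dimension.

A polynomial $P\in\C[z]$ of degree $d\ge2$ is in \emph{normal form} if it is monic and has no term of degree $d-1$; these polynomials form an affine space $\bA^{d-1}$. We let
$$\Sigma(P):=\{\zeta\in\C^*\colon P(\zeta z)=\zeta^dP(z)\}.$$
If $P\ne z^d$, then $\Sigma(P)$ is the group $U_k$ of $k$-th roots of unity for some $k\le d$. It is the symmetry group of the Julia set of $P$ (see \cite{Beardon}).

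Let $k\ge1$ and $U:=U_k$. A \emph{graph of type $(d,k)$} is a set $V$ of vertices, endowed with a map $\pi\colon V\to V$, an action of $U$ and a $U$-invariant weight $e\colon V\to\{1,2,\dots\}$, which satisfies the following conditions. The vertices of weight at least $2$ are called \emph{critical}.
\begin{itemize}
\item[(G1)] $\sum_{a\in V}(e(a)-1)=d-1$, and $\sum_{\pi(a)=v}e(a)\le d$ for each $v\in V$.
\item[(G2)] $\pi(\zeta a)=\zeta^d\pi(a)$ for each $\zeta\in U$ and $a\in V$.
\item[(G3)] If $k\ge2$, then $U$ fixes a vertex $o$ and acts freely on $V\setminus\{o\}$. (If $k=1$, no vertex is called $o$.)
\item[(G4)] Each vertex other than $o$ equals $\zeta\pi^n(c)$ for some $\zeta\in U$, some $n\ge0$ and some critical vertex $c$.
\end{itemize}
The \emph{classes} of the graph are those of the equivalence relation generated by $\pi$ and $U$, and its \emph{rank} is the number of infinite classes.

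If $U\subseteq\Sigma(P)$, then the $U$-translates of the critical orbits of $P$, together with $o=0$ when $k\ge2$, form such a graph $\Gamma_U(P)$, in which $\pi=P$ and $e$ is the local degree. For $P\neq z^d$ we let $\Gamma(P):=\Gamma_{\Sigma(P)}(P)$. This is the \emph{critically marked dynamical graph} of \cite[Chapter~8]{FG}, except that we do not label the critical points and we always include the center of symmetry. Special curves give graphs of rank $1$.

We say that a graph of type $(d,k)$ is \emph{exceptional} in the following two cases.
\begin{itemize}
\item[(E1)] There is a vertex, equal to $o$ if $k\ge2$, whose weight $K>k$ divides $d$. Furthermore, either $K=d$, or the other critical vertices are $K$ vertices of weight $d/K$ with a common image.
\item[(E2)] We have $k=1$, $d$ is even, and the critical vertices have exactly two images. Above one image lie $d/2$ vertices of weight $2$. The critical vertices above the other one are either $d/2-1$ vertices of weight $2$, or two vertices of weight $(d+2)/4$.
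\end{itemize}

\begin{thm}
\label{main result}
Let $d\ge2$ and $k\ge 1$ be integers, and let $\Gamma$ be a graph of type $(d,k)$ and of rank $r\ge1$. Let $\Real(\Gamma)$ be the set of all $P\in\bA^{d-1}(\C)$ such that $\Sigma(P)=U_k$ and $\Gamma(P)\simeq\Gamma$.
\begin{itemize}
\item[(a)] There exists $P$ in normal form such that $U_k\subseteq\Sigma(P)$ and $\Gamma_{U_k}(P)\simeq\Gamma$.
\item[(b)] The set $\Real(\Gamma)$ is nonempty if and only if $\Gamma$ is not exceptional.
\item[(c)] If $\Gamma$ is not exceptional, then the Euclidean closure of $\Real(\Gamma)$ is an algebraic subvariety of $\bA^{d-1}$ of pure dimension $r$, in which the postcritically finite polynomials are Zariski dense.
\end{itemize}
\end{thm}

Favre and Gauthier \cite[Chapter~8]{FG} constructed special curves from graphs of rank $1$ under additional hypotheses, by combining a realization theorem for postcritically finite polynomials with the trees of DeMarco and McMullen \cite{DM}. In \cite[Section~8.8]{FG} they asked whether every asymmetric special graph is realizable, whether the correspondence extends to graphs with symmetries, and (in their question (Q7)) whether the Euclidean closure of $\Real(\Gamma)$ is a special curve. Theorem~\ref{main result} shows that the answer to all three questions is positive precisely outside the cases (E1) and (E2). We do not treat graphs of rank $0$. For these, with $k=1$, the analogue of part~(a) is a theorem of Floyd, Kim, Koch, Parry and Saenz \cite{FKKPS}, proven by means of Thurston's topological characterization of rational maps. Our proof uses neither of these two results.

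The exceptions are easy to explain. A polynomial in normal form with the ramification (E1) equals $(z^K+c_1)^{d/K}+c_2$, and so it has $K>k$ symmetries. For a polynomial with the ramification (E2), the preimage of the segment joining the two critical values is a plane tree. This tree is either a path with $d$ edges, or it is obtained by joining the centers of two equal stars and subdividing each edge once. In both cases it is invariant under a half-turn about a vertex, and so the polynomial is even.

We also note that the curves given by Theorem~\ref{main result} may be singular, even after marking the critical points; this answers (Q1) of \cite[Section~8.8]{FG}. Indeed, let $P=z^3-3a^2z+b$, whose critical points are $\pm a$, and consider the graph of rank $1$ in which the two critical orbits merge at the second step. Since
$$P^2(a)-P^2(-a)=(P(a)-P(-a))\cdot(3b^2-3a^2+4a^6),$$
the corresponding special curve is $3b^2=3a^2-4a^6$. It is irreducible and has a node at the origin.

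Our argument runs as follows. In Section~\ref{section useful} we introduce the space $\cH$ of polynomials whose ramification is prescribed by $\Gamma$. Using a formula of Goulden and Jackson, we show that $\cH$ has a component without additional symmetries, unless $\Gamma$ is exceptional. In Section~\ref{section proof} we impose the orbit relations on such a component, one at a time. At each step we move along a curve on which the previous relations persist, and we compare degrees on this curve. One-parameter families of this kind were used for constant starting points by Ghioca, Nguyen and Tucker \cite{GNT} and by Ghioca, Hsia and Nguyen \cite{GHN}. The main difficulty here is that the new relation may force distinct vertices to collide. We show that its solutions with a collision are dominated by the zeros of an explicit function, which has too few zeros as soon as one critical orbit is infinite.

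\section{Useful results}
\label{section useful}

Throughout the rest of the paper, $\Gamma$ is a graph of type $(d,k)$ and of rank $r\ge1$, and $U=U_k$. We write $f^n$ for the $n$-th iterate of a map $f$. If $k\ge2$, then (G1) and (G3) give $e(o)\equiv d\pmod k$. If $k\nmid d$, then (G2) gives $\pi(o)=o$. If $k\ge2$ and $k\mid d$, then $o$ is critical.

\begin{lemma}
\label{size}
There is a constant $C$ depending only on $d$ with the following property. If $P$ is in normal form and its critical values have modulus at most $M$, then the coefficient of $z^{d-i}$ in $P$ has modulus at most $CM^{i/d}$, and
$$|z|\le C\max\{M,|P(z)|\}^{1/d}\quad\text{for each }z\in\C.$$
\end{lemma}

\begin{proof}
The largest modulus of a critical value is a continuous function on $\bA^{d-1}$ which vanishes only at $z^d$. It is multiplied by $|s|^d$ when $P$ is replaced by $s^dP(z/s)$. The first bound follows by compactness, and it implies the second one after enlarging $C$.
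\end{proof}

Modulo $U$, each infinite class of $\Gamma$ is a tree in which finitely many branches merge into a single ray. We choose vertices $t_1,\dots,t_r$ far enough along these rays that all mergers, all critical vertices and $o$ precede them. We let
$$A:=V\setminus\{\zeta\pi^n(t_j)\colon \zeta\in U,\ n\ge0,\ 1\le j\le r\}\quad\text{and}\quad B:=U\cdot\pi(A).$$
Both sets are finite, and $B\setminus A=Ut_1\cup\dots\cup Ut_r$. We let $N$ be the number of free $U$-orbits in $B$. The set $Y$ of injective $U$-equivariant maps $y\colon B\to\C$ is a Zariski open subset of $\C^N$.

We let $\cH$ be the variety of all triples $(P,x,y)$ such that $P$ is in normal form, $U\subseteq\Sigma(P)$, $y\in Y$, the map $x\colon A\to\C$ is injective and $U$-equivariant, and
\begin{equation}
\label{def H}
P(x_a)=y_{\pi(a)}\ \text{ for each }a\in A,\qquad P'(z)=d\prod_{a\in A}(z-x_a)^{e(a)-1}.
\end{equation}
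On $\cH$, and therefore also on its closure in the ambient affine space, we have that
\begin{equation}
\label{divisibility}
\prod_{\pi(a)=v}(z-x_a)^{e(a)}\ \text{ divides }\ P(z)-y_v\quad\text{for each }v\in B.
\end{equation}

\begin{lemma}
\label{covering}
The projection $\cH\to Y$ is a finite unramified covering. If $p$ is a prime dividing $d$, then on each connected component of $\cH$ the condition $U_{kp}\subseteq\Sigma(P)$ holds either everywhere or nowhere.
\end{lemma}

\begin{proof}
The first assertion is the usual consequence of Riemann's existence theorem (see \cite[Chapter~5]{LZ}). We recall how a path $y^s$ in $Y$ is lifted, starting from a point $(P,x,y^0)$. Choose a compactly supported smooth isotopy $\varphi_s$ of $\C$ which commutes with $U$ and satisfies $\varphi_s\circ y^0=y^s$. There is a unique quasiconformal homeomorphism $\psi_s(z)=z+O(1/z)$ such that $P_s:=\varphi_s\circ P\circ\psi_s^{-1}$ is a polynomial, and the lift is $(P_s,\psi_s\circ x,y^s)$.

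If $\zeta\in\Sigma(P)$ and $\zeta^d\in U$, then the Beltrami coefficient of $\varphi_s\circ P$ is invariant under $z\mapsto\zeta z$. Hence $\psi_s$ commutes with this rotation, and so $\zeta\in\Sigma(P_s)$. This applies to each $\zeta\in U$, and also to each $\zeta\in U_{kp}$ when $U_{kp}\subseteq\Sigma(P)$ and $p\mid d$.
\end{proof}

For a partition $\lambda$, we let $\ell(\lambda)$ be its number of parts, and we let $S(\lambda)$ be the number of distinct orderings of these parts. We say that $\lambda$ is \emph{uniform} if $S(\lambda)=1$. A \emph{ramification datum} of degree $n$ is a family $(\lambda_\xi)_{\xi\in\C}$ of partitions of $n$ such that
\begin{equation}
\label{RH}
\sum_{\xi\in\C}\bigl(n-\ell(\lambda_\xi)\bigr)=n-1.
\end{equation}
We will use the following form of the formula of Goulden and Jackson \cite{GJ} (see also \cite[Chapters~1 and~5]{LZ}).

\begin{thm}[\cite{GJ}]
\label{GJ theorem}
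Let $(\lambda_\xi)$ be a ramification datum of degree $n$. The number of polynomials in normal form whose local degrees above each $\xi\in\C$ are the parts of $\lambda_\xi$ equals
$$\frac1n\prod_{\xi\in\C}\frac{nS(\lambda_\xi)}{\ell(\lambda_\xi)}.$$
\end{thm}

The next result is the only place where the exceptional graphs intervene. Comparing this formula with its analogue for the quotient by a rotation is a known way of counting symmetric cacti (see \cite{BBLL}). For two critical values, compare also with Adrianov's list \cite{Adrianov} of the plane trees which are determined by their valencies.

\begin{prop}
\label{no extra symmetry}
The variety $\cH$ is nonempty. If $\Gamma$ is not exceptional, then $\cH$ contains a point such that $U_{kp}\not\subseteq\Sigma(P)$ for each prime $p\mid d$.
\end{prop}

\begin{proof}
We start with some general counts. Let $(\lambda_\xi)$ be a ramification datum of degree $n$, let $\xi_0\in\C$, and let $\alpha$ be a part which occurs $\mu$ times in $\lambda_{\xi_0}$. Let $\lambda'_{\xi_0}$ be obtained from $\lambda_{\xi_0}$ by deleting one part $\alpha$, and let $\lambda'_\xi:=\lambda_\xi$ for $\xi\ne\xi_0$. Let $\cR$ be the set of monic polynomials $R$ with this ramification datum such that $R(0)=\xi_0$ with local degree $\alpha$. Each polynomial counted in Theorem~\ref{GJ theorem} has $\mu$ translates $R(z+c)$ in $\cR$, and so
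\begin{equation}
\label{marked count}
\#\cR=S(\lambda'_{\xi_0})\prod_{\xi\ne\xi_0}\frac{nS(\lambda_\xi)}{\ell(\lambda_\xi)}.
\end{equation}
For a prime $p$, let $\cR_p$ be the set of $R\in\cR$ such that $R(\eta z)=\eta^nR(z)$ for each $\eta\in U_p$.

Suppose that $p\mid n$ and $\cR_p\ne\emptyset$. Then $\cR_p$ consists of the polynomials in $\cR$ of the form $\widetilde R(z^p)$. In particular, $p\mid\alpha$, and the number of occurrences of each part in each $\lambda'_\xi$ is divisible by $p$. For a partition $\lambda$ with this last property, we let $\lambda/p$ be obtained by dividing the numbers of occurrences by $p$, and we let $q_p(\lambda):=S(\lambda)/S(\lambda/p)$. Applying \eqref{marked count} to $\widetilde R$, we get
\begin{equation}
\label{ratio}
\frac{\#\cR}{\#\cR_p}=\prod_{\xi\in\C}q_p(\lambda'_\xi).
\end{equation}

\begin{lemma}
\label{binomials}
If $\lambda$ is uniform, then $q_p(\lambda)=1$. Otherwise, $q_p(\lambda)\ge\binom{\ell(\lambda)-1}{p-1}\ge2^{p-1}$. In the latter case we also have $q_2(\lambda)\ge\frac53(\ell(\lambda)-1)$, unless $\lambda$ has exactly two distinct parts, one of which occurs exactly twice.
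\end{lemma}

\begin{proof}[Proof of Lemma~\ref{binomials}.]
Assume that $\lambda$ is not uniform. Write $\ell(\lambda)=pj$, let the rarest part occur $pi$ times (so $i\le j/2$), and let $\lambda^*$ consist of the other parts. Then
$$q_p(\lambda)=q_p(\lambda^*)\frac{\binom{pj}{pi}}{\binom ji}=q_p(\lambda^*)\prod_{s=0}^{i-1}\frac{\binom{p(j-s)-1}{p-1}}{\binom{p(s+1)-1}{p-1}}.$$
All factors are at least $1$, and the one with $s=0$ equals $\binom{pj-1}{p-1}\ge\binom{2p-1}{p-1}\ge 2^{p-1}$. If $p=2$ and $i\ge2$, then the factor with $s=1$ equals $(2j-3)/3\ge5/3$. If $\lambda^*$ is not uniform, then $q_p(\lambda^*)\ge2$.
\end{proof}

\begin{lemma}
\label{uniform}
At most one critical value has a uniform partition. Assume that $\alpha\ge2$ and that $\lambda_\xi$ is uniform for each $\xi\ne\xi_0$. Then either $\alpha=n$, or there is exactly one critical value other than $\xi_0$, and $1$ is a part of $\lambda_{\xi_0}$. If in the second case $\lambda'_{\xi_0}$ is also uniform, then the other critical value has $\alpha$ preimages, each of local degree $n/\alpha$.
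\end{lemma}

\begin{proof}[Proof of Lemma~\ref{uniform}.]
A critical value with a uniform partition contributes at least $n/2$ to \eqref{RH}, which proves the first assertion. If $\xi_0$ is the only critical value, then $\alpha=n$. If there is another one, with all parts equal to $\nu\ge2$, then $\ell(\lambda_{\xi_0})=n-n/\nu+1>n/2$, and so $1$ is a part of $\lambda_{\xi_0}$. If $\lambda'_{\xi_0}$ is uniform, then all its parts equal $1$, whence $\alpha=n-\ell(\lambda_{\xi_0})+1=n/\nu$.
\end{proof}

We now fix $y\in Y$, and we split the analysis into two cases.

\smallskip
\noindent\emph{Case 1: $k\ge2$.} Let $g:=\gcd(k,d)$, $h:=k/g$ and $n:=d/g$. The identity $R(z^k)=P(z)^h$ gives a bijection between the monic polynomials $P$ of degree $d$ with $U\subseteq\Sigma(P)$, and the monic polynomials $R$ of degree $n$ whose nonzero roots have multiplicities divisible by $h$. Moreover, $U_{kp}\subseteq\Sigma(P)$ if and only if $R(\eta z)=\eta^nR(z)$ for each $\eta\in U_p$.

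We define a ramification datum for $R$ as follows. The vertex $o$ contributes the part $\alpha:=e(o)/g$ above $\xi_0:=y_{\pi(o)}^h$. Each free orbit $Ua\subseteq A$ contributes a part above $y_{\pi(a)}^h$, which equals $he(a)$ if $\pi(a)=o$, and equals $e(a)$ otherwise. The parts above $y_v^h$ add up to $\frac1g\sum_{\pi(a)=v}e(a)\le n$. We complete them to a partition of $n$, using parts equal to $h$ above $0$ and parts equal to $1$ elsewhere. This is possible because, if $h>1$, then $\pi(o)=o$ and $e(o)\equiv d\pmod k$. The left-hand side of \eqref{RH} equals
$$\left(\frac{e(o)}g-1\right)+\frac{d-e(o)}k+(h-1)\frac{d-e(o)}k=n-1.$$
Each $R\in\cR$ gives a polynomial $P$, and labeling its preimages of $y(B)$ equivariantly gives a point of $\cH$. So $\cH\ne\emptyset$ by \eqref{marked count}. We also note that if $\xi_0=0$, then the datum has a nonzero critical value. Indeed, in this case $\pi(o)=o$, while some critical vertex has an infinite orbit.

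Assume that $\Gamma$ is not exceptional. Since $\sum_p2^{1-p}<1$, it suffices to prove that $\#\cR_p\le2^{1-p}\#\cR$ for each prime $p$ such that $\cR_p\ne\emptyset$.

If $p\mid n$, this follows from \eqref{ratio} and Lemma~\ref{binomials}, unless each $\lambda'_\xi$ is uniform. In that case Lemma~\ref{uniform} applies. If $h>1$, then $\xi_0=0$, there is another critical value, and $1$ is not a part of $\lambda'_0$; this contradicts Lemma~\ref{uniform}. If $h=1$, then Lemma~\ref{uniform} gives (E1) with $K=k\alpha$, which is again a contradiction.

If $p\nmid n$, then $\xi_0=0$, and the datum is invariant under $\xi\mapsto\eta\xi$ for $\eta\in U_p$. Each $R\in\cR_p$ is determined by the monic polynomial $\widetilde R$ of degree $n$ given by $\widetilde R(z^p)=R(z)^p$. The partition of $\widetilde R$ above $\xi^p\ne0$ is $\lambda_\xi$. Above $0$ it consists of $\alpha$ and of the parts of $\lambda'_0/p$, each multiplied by $p$. Applying \eqref{marked count} to $\widetilde R$, we get
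$$\frac{\#\cR_p}{\#\cR}\le\prod_{\xi\in\C^*/U_p}\left(\frac{nS(\lambda_\xi)}{\ell(\lambda_\xi)}\right)^{1-p}\le2^{1-p},$$
because $nS(\lambda_\xi)/\ell(\lambda_\xi)\ge2$ for each critical value $\xi$.

\smallskip
\noindent\emph{Case 2: $k=1$.} We let $n:=d$. For $v\in B$ we let $\lambda_{y_v}$ consist of the weights of the vertices in $\pi^{-1}(v)$, completed by parts equal to $1$; all other partitions consist of parts equal to $1$. Theorem~\ref{GJ theorem} shows that $\cH\ne\emptyset$. Assume that $\Gamma$ is not exceptional. For a prime $p\mid d$, let $\theta_p$ be the proportion of the polynomials in normal form with this datum which satisfy $U_p\subseteq\Sigma(P)$. We claim that
\begin{equation}
\label{theta}
\theta_2\le3/5,\quad\text{and}\quad\theta_p\le2^{1-p}\text{ for odd }p.
\end{equation}
This suffices, as it gives $\sum_p\theta_p<3/5+1/3<1$.

Assume that $\theta_p>0$. There is exactly one pair $(\xi_0,\alpha)$ for which the number $\mu$ of occurrences of $\alpha$ in $\lambda_{\xi_0}$ is not divisible by $p$. It corresponds to the center of rotation, and $\mu\equiv1\pmod p$. By \eqref{ratio}, we have
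$$\theta_p=\mu\Big/\prod_\xi q_p(\lambda'_\xi).$$
If $\mu=1$, then \eqref{theta} follows from Lemma~\ref{binomials}, since otherwise each $\lambda'_\xi$ is uniform and Lemma~\ref{uniform} gives (E1).

So, assume that $\mu\ge p+1$. Then some $\lambda'_\xi$ is not uniform and satisfies
\begin{equation}
\label{long}
\ell(\lambda'_\xi)-1\ge\mu(\alpha-1).
\end{equation}
Indeed, for $\xi\ne\xi_0$, equation \eqref{RH} gives $\ell(\lambda_\xi)-1\ge d-\ell(\lambda_{\xi_0})\ge\mu(\alpha-1)$. If all these partitions are uniform, then by Lemma~\ref{uniform} there is one other critical value, with parts equal to some $\nu\geq 2$, and $\lambda'_{\xi_0}$ contains both $\alpha$ and $1$. In that case
$$\ell(\lambda'_{\xi_0})=d-d/\nu\ge d/\nu=d-\ell(\lambda_{\xi_0})+1\ge\mu(\alpha-1)+1,$$
which proves \eqref{long} for $\xi=\xi_0$.

For odd $p$, Lemma~\ref{binomials} and \eqref{long} yield $\theta_p\le\mu/\binom{\mu(p-1)}{p-1}\le\mu^{2-p}\le2^{1-p}$. For $p=2$ they yield $\theta_2\le3/5$, unless $\alpha=2$, exactly one partition $\lambda'_{\xi_1}$ is not uniform, and this partition has exactly two distinct parts, one of which occurs exactly twice. We are left with two possibilities.

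If $\xi_1\ne\xi_0$, then $\lambda_{\xi_0}$ consists of $\mu=d/2$ parts equal to $2$, and $\xi_0,\xi_1$ are the only critical values. So $\lambda_{\xi_1}$ has two parts $\gamma$ and $\mu-1$ parts $\nu$, where $2\gamma+(\mu-1)\nu=2\mu$. Hence $(\gamma,\nu)$ equals $(1,2)$ or $((d+2)/4,1)$, which is (E2).

If $\xi_1=\xi_0$, then there is one other critical value, with parts equal to some $\nu\ge2$, and the parts of $\lambda_{\xi_0}$ are $2$ and $1$. Equation \eqref{RH} gives $d=\nu(\mu+1)$. The case $\nu=2$ is (E2). If $\nu\ge3$, then $\ell(\lambda'_{\xi_0})-1=d-\mu-2>2\mu$, and so $\theta_2<1/2$. This proves \eqref{theta} and finishes the proof of Proposition~\ref{no extra symmetry}.
\end{proof}

\section{Proof of our main result}
\label{section proof}

The heart of the matter is the following statement.

\begin{prop}
\label{key}
Each connected component $H$ of $\cH$ contains a point such that $y_v=x_v$ for each $v\in A\cap B$.
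\end{prop}

\begin{proof}
We call a $U$-orbit \emph{cyclic} if it contains a periodic vertex. The cyclic orbits of a finite class lie in $A\cap B$, and they are permuted cyclically by $\pi$. We say that a finite class is of \emph{type I} if each of its free cyclic orbits contains the image of a critical vertex, and of \emph{type II} otherwise. In each finite class which has a free cyclic orbit we choose one such orbit, and we call it the \emph{last orbit} of the class. For a class of type II, we choose it so that it contains no image of a critical vertex. We order the free orbits of $A\cap B$ as follows: first come those which are not last orbits, then the last orbits of type I, and then those of type II.

With $C$ as in Lemma~\ref{size}, we fix $T\ge1$ such that $CM^{1/d}<M/2$ for each $M\ge T$. We also fix $y^0\in Y$ whose moduli on the $N$ free orbits of $B$ are distinct numbers in $[T,2T]$. By Lemma~\ref{covering}, there is a point of $H$ above $y^0$. We will replace the condition $y_v=y_v^0$ by the condition $y_v=x_v$, one orbit at a time, in the above order.

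So, let $Uw$ be the next orbit, and let $\cC$ be its class. We call $v\in B$ \emph{attached} if $v=o$, if $v\in Uw$, or if the orbit of $v$ was treated earlier; otherwise we call it \emph{detached}. By induction, there is a point of $H$ at which
\begin{equation}
\label{curve}
y_v=x_v\ \text{ for attached }v\notin Uw,\qquad y_v=y^0_v\ \text{ for detached }v.
\end{equation}
We have to find a point of $H$ at which, in addition, the function $\delta:=y_w-x_w$ vanishes.

Since \eqref{curve} amounts to $N-1$ equations, it holds on an irreducible subvariety of $H$ of positive dimension. Let $X$ be the normalization of its closure in the ambient affine space. Let $M:=\max_v|y_v|$. By Lemma~\ref{size}, we have $|x_a|\le CM^{1/d}$ for each $a\in A$. Therefore \eqref{curve} gives $M\le\max\{2T,|y_w|\}$ on $X$. Hence $y_w\colon X\to\C$ is proper, and $X$ is a smooth affine curve. Furthermore, $y_w$ has a pole at each point at infinity of $X$, and there
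\begin{equation}
\label{growth}
x_a=O\bigl(|y_w|^{1/d}\bigr)\quad\text{for each }a\in A.
\end{equation}

We say that $a\in A$ is \emph{captured} if $\pi^i(a)$ is attached for each $i\ge1$; such a vertex has a finite orbit. If $Uw$ is not a last orbit, then no periodic vertex other than $o$ is captured. If it is, then the captured periodic vertices are those of $\cC$, those of the classes whose last orbit was treated earlier, and $o$ if $\pi(o)=o$.

Next we define a function $\Psi=\Psi_1\Psi_2$ on $X$, which will detect all collisions. An \emph{entry} is a pair $(a,b)$ of distinct vertices such that $b$ is periodic and $\pi(a)=\pi(b)$. If $c$ is a critical vertex in a finite class and $\pi(c)$ is not periodic, then the last nonperiodic vertex $a$ in the orbit of $c$ determines an entry $(a,b)$, which we call the \emph{entry of $c$}. Let $\cE$ be the set of entries of the critical vertices of $\cC$, from which we omit the pairs with $a\in Ub$ when $k\nmid d$. (If $\cC$ is infinite, then $\cE=\emptyset$.) We let
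$$\Psi_1:=\prod_{(a,b)\in\cE}(x_a-x_b).$$

If $Uw$ is not a last orbit, we let $\Psi_2:=1$. Otherwise, let $m:=1$ if $k\mid d$, and let $m:=k$ if $k\nmid d$; we keep this meaning of $m$ in all cases. For a cyclic orbit $O$ we let $u_O:=x_b^m$, where $b\in O$ is periodic. This is well defined: if $k\mid d$, then $\pi$ is constant on $O$, and so $O$ contains only one periodic vertex. Let $O_0=Uw,O_1,\dots,O_{n-1}$ be the cyclic orbits of $\cC$ in their cyclic order, and write $u_j:=u_{O_j}$. If $\cC$ is of type I, we let
$$\Psi_2:=\prod_{O}(u_0-u_O),$$
where $O\ne O_0$ runs over the orbits of the captured periodic vertices. If $\cC$ is of type II, we let
$$\Psi_2:=\Bigl(\sum_{j=0}^{n-1}\exp(2\pi i j/n)\,u_j\Bigr)\cdot\prod_{\cC'}\bigl(\langle\cC\rangle-\langle\cC'\rangle\bigr),$$
where $\cC'$ runs over the classes whose last orbit was treated earlier, and $\langle\cC'\rangle$ is the average of $u_O$ over the cyclic orbits $O$ of $\cC'$.

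\begin{lemma}
\label{degree}
There is a point of $X$ at which $\delta$ vanishes to a higher order than $\Psi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{degree}.]
First we check that $\Psi$ is not identically zero on $X$. Since $x$ is injective and equivariant on $H$, this is clear for $\Psi_1$, and also for $\Psi_2$ in type I. In type II, no critical vertex is mapped into $Uw$. So, as $y_w\to\infty$, all critical values of $P$ are $O(|y_w|^{1/d})$, by \eqref{curve} and \eqref{growth}. Lemma~\ref{size} then gives $|x_a|\sim|y_w|^{1/d}$ if $\pi(a)\in Uw$, and $x_a=O(|y_w|^{1/d^2})$ otherwise. The only cyclic orbit mapped into $Uw$ is $O_{n-1}$. Thus the term in $u_{n-1}$ dominates each factor of $\Psi_2$, and so $\Psi_2\ne0$.

Next we bound the degree of $\Psi$ as a polynomial in the $x_a$. Let $\beta$ be the number of $U$-orbits of critical vertices in the finite classes, where we do not count $\{o\}$ if $k\nmid d$. Among them, let $\beta_\cC$ be the number of those contained in $\cC$, and let $\beta'$ be the number of those mapped into a cyclic orbit. Since $r\ge1$, some critical orbit lies in an infinite class. So (G1) gives
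$$k(\beta+1)\le d-1\ \text{ if $k=1$ or $k\nmid d$},\qquad k(\beta+1)\le d\ \text{ if $k\ge2$ and $k\mid d$}.$$
For the second inequality we use that $e(o)\ge k$. In all cases, $m(\beta+1)<d$.

Each critical orbit of $\cC$ contributes at most $m$ pairs to $\cE$, because when $k\mid d$ all its members have the same image. Hence $\deg\Psi_1\le m\beta_\cC$, which gives $\deg\Psi<d$ when $\Psi_2=1$. In type II, each class $\cC'$ contains one of the $\beta-\beta_\cC$ other critical orbits, and so
$$\deg\Psi\le m\beta_\cC+m(1+\beta-\beta_\cC)=m(\beta+1)<d.$$
In type I, all captured periodic vertices lie in classes of type I, by our choice of order. So they form at most $\beta'$ orbits other than $\{o\}$, and $\deg\Psi_2\le m\beta'$. If $k\ge2$ and $k\mid d$, this gives $\deg\Psi\le2\beta<d$. If $k=1$ or $k\nmid d$, then a critical orbit which is mapped into a cyclic orbit contributes nothing to $\cE$. Indeed, its members either have periodic images, or have entries with $a\in Ub$. Therefore $\deg\Psi\le m(\beta-\beta')+m\beta'<d$.

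Let $D$ be the degree of $y_w\colon X\to\C$. By \eqref{growth}, the function $\delta$ has exactly $D$ zeros on $X$, counted with multiplicity, while $\Psi$ has at most $D\deg\Psi/d<D$ zeros. The lemma follows.
\end{proof}

We fix a point of $X$ as in Lemma~\ref{degree}, and we will prove that it gives a point of $H$. We view the $x_a$, the $y_v$ and the coefficients of $P$ as elements of the completed local ring $\C[[s]]$ at this point, where the $x_a$ are pairwise distinct. We write $\|\cdot\|$ for the $s$-adic absolute value, and a bar for the value at $s=0$. By our choice,
\begin{equation}
\label{small}
\|\delta\|<\|F\|\quad\text{for each factor $F$ of $\Psi$},\qquad\text{and}\qquad\|\delta\|<1.
\end{equation}
We say that two distinct vertices $a,b\in A$ \emph{collide} if $\bar x_a=\bar x_b$.

Since $\bar\delta=0$, we have $\bar y_v=\bar x_v$ for each attached $v$. The values $\bar y_v$ for detached $v$ are distinct and have moduli in $[T,2T]$. Our choice of $T$ and Lemma~\ref{size} now give $\max_v|\bar y_v|\le2T$, $|\bar x_a|<T$ for each $a\in A$, and $|\bar P(z)|>2|z|$ for $|z|\ge T$. Therefore, the $\bar P$-orbit of $\bar x_a$ is finite if $a$ is captured, and it tends to infinity otherwise. In particular, this dichotomy holds for each critical point of $\bar P$. A cycle with multiplier a root of unity attracts a critical point whose orbit is infinite (see \cite[\S10]{Milnor}). So, $\bar P$ has no such cycle.

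\begin{lemma}
\label{periodic}
Two captured periodic vertices do not collide.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{periodic}.]
Assume that the captured periodic vertices $a$ and $b$ collide, and let $L$ be a common period. Then $Uw$ is a last orbit. By \eqref{curve}, we have $P^i(x_a)\equiv x_{\pi^i(a)}\pmod\delta$ for each $i\ge0$, with equality if $a\notin\cC$; the same holds for $b$. Write $P^L(x_a)-P^L(x_b)=\Lambda\cdot(x_a-x_b)$. Then $\bar\Lambda=(\bar P^L)'(\bar x_a)\ne1$, and so $1-\Lambda$ is a unit. If neither vertex is in $\cC$, we get $x_a=x_b$, which is false. So we may assume that $a\in\cC$, and we get
\begin{equation}
\label{congruence}
x_{\pi^i(a)}\equiv x_{\pi^i(b)}\pmod\delta\quad\text{for each }i\ge0.
\end{equation}
Since $\pi$ is injective on periodic vertices, we may further assume that $a\in O_0$. If $b\in O_0$, then $k\nmid d$ and $x_a\equiv0\pmod\delta$, so that \eqref{congruence} also holds with $b$ replaced by the fixed vertex $o$. Thus we may assume that $b\notin O_0$.

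In type I, the factor $u_0-u_{Ub}$ of $\Psi_2$ is then divisible by $\delta$. In type II there are three possibilities. If $b\in\cC$, then the sequence $(u_j)$ is invariant modulo $\delta$ under a nontrivial cyclic shift, and so the first factor of $\Psi_2$ is divisible by $\delta$. If $b=o=\pi(o)$, then $\delta$ divides each $u_j$, and we reach the same conclusion. Otherwise, $b$ lies in one of the classes $\cC'$, and averaging the $m$-th powers of \eqref{congruence} over $L$ steps shows that $\delta$ divides $\langle\cC\rangle-\langle\cC'\rangle$. Each case contradicts \eqref{small}.
\end{proof}

\begin{lemma}
\label{entries}
If $(a,b)$ is an entry and $b$ is captured, then $a$ and $b$ do not collide.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{entries}.]
Assume otherwise, and choose such a pair for which $\rho:=\|x_a-x_b\|<1$ is minimal. We work over an algebraic closure of $\C((s))$, and we let $\Delta$ be the closed disk of radius $\rho$ about $x_b$. Let $\nu$ be the number of zeros of $P-P(x_b)$ in $\Delta$, counted with multiplicity. The residue characteristic is $0$, so the Newton polygon shows that $P'$ has $\nu-1$ zeros in $\Delta$. Since $x_a$ and $x_b$ are distinct zeros of $P-P(x_b)$, at most $\nu-2$ of these zeros of $P'$ are mapped to $P(x_b)$. Hence there is a critical vertex $c$ such that $x_c\in\Delta$ and $\pi(c)\ne\pi(b)$.

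The polynomial $P-P(x_b)$ is the product of $(z-x_a)(z-x_b)$ and a polynomial with coefficients in $\C[[s]]$. So $\|P(x_c)-P(x_b)\|\le\rho^2$. The vertex $c$ is captured, since $\bar x_c=\bar x_b$ has a finite orbit. By Lemma~\ref{periodic}, we have $\pi^i(c)=\pi^i(b)$ for large $i$. Thus $\pi(c)$ is not periodic, and the entry of $c$ is $(a',b')=(\pi^i(c),\pi^i(b))$ for some $i\ge1$. As $P$ does not increase distances in $\C[[s]]$, equation \eqref{curve} gives
$$\|x_{a'}-x_{b'}\|\le\rho^2\ \text{ if }b\notin\cC,\qquad\|x_{a'}-x_{b'}\|\le\max\{\rho^2,\|\delta\|\}\ \text{ if }b\in\cC.$$
By the minimality of $\rho$, we must have $b\in\cC$ and $\|x_{a'}-x_{b'}\|\le\|\delta\|$. Then \eqref{small} shows that $(a',b')\notin\cE$, that is, $k\nmid d$ and $a'\in Ub'$. But then $b'\ne o$ and $\bar x_{b'}=0$, so $b'$ collides with the fixed vertex $o$. This contradicts Lemma~\ref{periodic}.
\end{proof}

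We can now rule out all collisions. Suppose that $J:=\{a\in A\colon\bar x_a=z_0\}$ has at least two elements, for some $z_0\in\C$. By \eqref{def H}, the local degree of $\bar P$ at $z_0$ equals $1+\sum_{a\in J}(e(a)-1)$, which is less than $\sum_{a\in J}e(a)$. So \eqref{divisibility} shows that $\pi(J)$ has at least two elements. The function $\bar y$ takes the value $\bar P(z_0)$ at each of them. Hence they are all attached, and they collide at $\bar P(z_0)$. By induction, there is a collision at each point of the orbit of $z_0$. In particular this orbit is finite, and the vertices involved are captured.

Therefore some captured periodic vertex $b$ collides with another captured vertex $a$. By Lemma~\ref{periodic}, we have $\pi^i(a)=\pi^i(b)$ for large $i$. For the largest $i$ such that these two vertices differ, they form an entry and they collide, contrary to Lemma~\ref{entries}.

So $\bar x$ is injective, and hence so is $\bar y$. Thus $(\bar P,\bar x,\bar y)$ belongs to $\cH$. It lies in the closure of $H$, and therefore in $H$. This completes the induction and the proof of Proposition~\ref{key}.
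\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}.]
Let $Z\subseteq\cH$ be defined by the equations $y_v=x_v$ for $v\in A\cap B$. By Propositions~\ref{no extra symmetry} and~\ref{key}, the variety $Z$ is nonempty and meets each connected component of $\cH$. Let $Z_0$ be an irreducible component of $Z$, and let $\overline{Z_0}$ be its closure in the ambient affine space. Since $Z$ is given by $N-r$ equations, we have $\dim Z_0\ge r$. On the other hand, Lemma~\ref{size} shows, as before, that the map
$$\tau:=(y_{t_1},\dots,y_{t_r})\colon\overline{Z_0}\longrightarrow\C^r$$
is proper. Hence it is finite and surjective, and $\dim Z_0=r$.

We extend $x$ to all of $V$ by letting $x_{\zeta\pi^n(t_j)}:=\zeta P^n(y_{t_j})$. Then $x$ is equivariant, and $P(x_a)=x_{\pi(a)}$ for each $a\in V$. Consider a point of $\overline{Z_0}$ at which $\tau=(T,2T,\dots,rT)$, for a large real number $T$. By Lemma~\ref{size}, as $T\to\infty$ we have $x_a=O(T^{1/d})$ for $a\in A$, and
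$$\log|P^n(y_{t_j})|=d^n\bigl(\log(jT)+o(1)\bigr)$$
uniformly in $n\ge0$. So, for large $T$, at this point
\begin{equation}
\label{moduli}
|x_a|\ne|x_b|\quad\text{whenever }a\in V\setminus A\text{ and }b\in V\setminus Ua,
\end{equation}
and $x_a\neq0$ for $a\in V\setminus A$. It follows that no function $x_a-x_b$ with $a\ne b$ vanishes identically on $Z_0$. Hence $x$ is injective outside a countable union of proper subvarieties of $Z_0$, and there it gives an isomorphism $\Gamma\simeq\Gamma_U(P)$. This proves~(a).

We say that a connected component of $\cH$ is \emph{good} if on it $U_{kp}\not\subseteq\Sigma(P)$ for each prime $p\mid d$. We claim that if $Z_0$ lies in a good component, then $\Sigma(P)=U$ outside a proper subvariety of $Z_0$. Otherwise, there is a multiple $k'>k$ of $k$ such that $U_{k'}\subseteq\Sigma(P)$ on all of $\overline{Z_0}$. Let $\zeta$ generate $U_{k'}$, let $c$ be a critical vertex with an infinite orbit, and consider a point satisfying \eqref{moduli}. There $\zeta x_c=x_{c'}$ for some critical vertex $c'$, and so $\zeta^{d^n}x_{\pi^n(c)}=x_{\pi^n(c')}$ for each $n$. For large $n$, \eqref{moduli} gives $\pi^n(c')\in U\pi^n(c)$, and therefore $\zeta^{d^n}\in U$. So each prime $p$ dividing $k'/k$ divides $d$. Since $U_{kp}\subseteq U_{k'}$, this contradicts the assumption that the component is good.

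If $\Gamma$ is not exceptional, then Proposition~\ref{no extra symmetry} and Lemma~\ref{covering} provide a good component, and so $\Real(\Gamma)\ne\emptyset$. We saw in the Introduction that $\Real(\Gamma)=\emptyset$ if $\Gamma$ is exceptional. This proves~(b).

Let $Z'$ be the union of the varieties $\overline{Z_0}$, over those $Z_0$ which lie in good components. The projection $Z'\to\bA^{d-1}$ is proper, and hence finite, since the coordinates $x_a$ and $y_v$ are either $0$ or $U$-translates of boundedly many iterates of critical points of $P$. So its image is an algebraic subvariety of pure dimension $r$. This image contains $\Real(\Gamma)$, because an isomorphism $\Gamma\simeq\Gamma(P)$ defines a point of $Z$ in a good component. Conversely, we have shown that a subset of $Z'$ which is dense for the Euclidean topology is mapped into $\Real(\Gamma)$. Hence the image of $Z'$ is the Euclidean closure of $\Real(\Gamma)$.

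Finally, we use a theorem of DeMarco \cite[Theorem~1.6 and \S6]{DeMarco}: for an irreducible algebraic family of rational maps whose image in the moduli space has dimension $r$, any $r$ marked points are simultaneously preperiodic on a Zariski dense set of parameters. We apply it to the family parametrized by the smooth locus of $Z_0$, with the marked points $y_{t_1},\dots,y_{t_r}$. When these points are all preperiodic, $P$ is postcritically finite. This proves~(c) and concludes the proof of Theorem~\ref{main result}.
\end{proof}

\begin{thebibliography}{FKKPS}

\bibitem[Adr]{Adrianov}
N.~M.~Adrianov, \emph{On plane trees with a prescribed number of valency set realizations}, J. Math. Sci. \textbf{158} (2009), 5--10.

\bibitem[BD]{BD}
M.~Baker and L.~DeMarco, \emph{Special curves and postcritically finite polynomials}, Forum Math. Pi \textbf{1} (2013), e3.

\bibitem[Bea]{Beardon}
A.~F.~Beardon, \emph{Symmetries of Julia sets}, Bull. London Math. Soc. \textbf{22} (1990), 576--582.

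\bibitem[BBLL]{BBLL}
M.~B\'ona, M.~Bousquet, G.~Labelle, and P.~Leroux, \emph{Enumeration of $m$-ary cacti}, Adv. in Appl. Math. \textbf{24} (2000), 22--56.

\bibitem[DeM]{DeMarco}
L.~DeMarco, \emph{Bifurcations, intersections, and heights}, Algebra Number Theory \textbf{10} (2016), 1031--1056.

\bibitem[DM]{DM}
L.~DeMarco and C.~T.~McMullen, \emph{Trees and the dynamics of polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 337--383.

\bibitem[FG]{FG}
C.~Favre and T.~Gauthier, \emph{The arithmetic of polynomial dynamical pairs}, Annals of Mathematics Studies 214, Princeton University Press, 2022. Sections and questions are numbered as in arXiv:2004.13801.

\bibitem[FKKPS]{FKKPS}
W.~Floyd, D.~Kim, S.~Koch, W.~Parry, and E.~Saenz, \emph{Realizing polynomial portraits}, arXiv:2105.10055.

\bibitem[GHN]{GHN}
D.~Ghioca, L.-C.~Hsia, and K.~D.~Nguyen, \emph{Simultaneously preperiodic points for families of polynomials in normal form}, Proc. Amer. Math. Soc. \textbf{146} (2018), 733--741.

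\bibitem[GNT]{GNT}
D.~Ghioca, K.~D.~Nguyen, and T.~J.~Tucker, \emph{Portraits of preperiodic points for rational maps}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 165--186.

\bibitem[GJ]{GJ}
I.~P.~Goulden and D.~M.~Jackson, \emph{The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group}, European J. Combin. \textbf{13} (1992), 357--365.

\bibitem[JX]{JX}
Z.~Ji and J.~Xie, \emph{DAO for curves}, arXiv:2302.02583.

\bibitem[LZ]{LZ}
S.~K.~Lando and A.~K.~Zvonkin, \emph{Graphs on surfaces and their applications}, Encyclopaedia of Mathematical Sciences 141, Springer, 2004.

\bibitem[Mil]{Milnor}
J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Annals of Mathematics Studies 160, Princeton University Press, 2006.

\end{thebibliography}

\end{document}
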